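\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Def}{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\uEnd}{\underline{\operatorname{End}}}
\newcommand{\ot}{\otimes}
\newcommand{\bu}{\bullet}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Ad}{A^{\#}}
\newcommand{\Nd}{N^{\#}}
\newcommand{\Dg}{D_{\infty/2}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}
\title[Semi-infinite cohomology by truncation]{On semi-infinite cohomology
and truncation of graded modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
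We give a short proof of the theorem of Bezrukavnikov and Positselski which
expresses semi-infinite Ext's over a finite dimensional graded algebra as
morphisms through a subcategory of the derived category. Passing to the
submodule generated in low degrees turns one of the two resolutions in the
definition into a finite complex, and this operation is a functor on the
derived category. The required isomorphism and its inverse can then be
written down directly.
\end{abstract}
\maketitle

\section{Introduction}

Semi-infinite cohomology of Lie algebras was put on a homological footing by
A.~Voronov \cite{V}, and carried over to associative algebras by S.~Arkhipov
\cite{Ar}; further developments can be found in \cite{Se}, \cite{Po}.

One starts with a graded algebra $A=N\ot_K B$, where the subalgebra $N$ lives
in nonnegative degrees and $B$ in nonpositive ones. These data determine a
second algebra $\Ad$ and an $\Ad$-$A$-bimodule $S$. For complexes $X$ over
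$\Ad$ and $Y$ over $A$, the spaces $\Ext^{\infty/2+i}(X,Y)$ are the cohomology
of $\Hom^\bu_{\Ad}(Q,S\ot_AP)$, where $Q$ and $P$ are resolutions of $X$ and
$Y$ with prescribed behavior of the grading. For finite dimensional $A$,
R.~Bezrukavnikov and L.~Positselski \cite[Theorem~1]{BP} found a description
free of resolutions:
\begin{equation}\label{main}
\Hom_{D(\Ad)_{\Dg}D(A)}(X,Y[i])\cong \Ext^{\infty/2+i}(X,Y).
\end{equation}
Here $\Dg\subset D(A)$ is generated by the $N$-projective modules, and the
left-hand side consists of classes of pairs of morphisms $X\to S\ot_A^LZ$,
$Z\to Y[i]$ with $Z\in\Dg$. A special case, with $N$ self-injective, was
treated earlier in \cite{Be}.

The proofs in \cite{Be} and \cite{BP}, which are the only ones known to us,
follow the same plan up to duality. An additional resolution, by projective
modules with degrees bounded above, is constructed for every $Z\in\Dg$. It is
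used to show that the functor $\Hom(-,Y)$ on $\Dg$ is ind-representable. This
makes the left-hand side of \eqref{main} a direct limit, which is then shown to
stabilize at the right-hand side.

In this note we prove \eqref{main}, in the same generality, without these
steps. Let $\tau M$ be the $N$-submodule of an $A$-module $M$ generated by the
components of degree at most $m$. It is an $A$-submodule, but it depends only
on the action of $N$. Hence its derived functor $T$ can be computed on the
resolution $P$ that is already given. The complex $\tau P$ is finite, and for
large $m$ replacing $P$ by $\tau P$ does not change $\Hom^\bu(Q,S\ot_AP)$. So
the right-hand side of \eqref{main} is an ordinary $\Hom$ from $X$ to
$S\ot^L_ATY[i]$. The left-hand side is the same space, because the zigzag
$Z\leftarrow TZ\to TY[i]$ brings every pair of morphisms to a unique normal
form. We also dispense with the corings and cotensor products of \cite{BP};
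the Nakayama functor of $N$ suffices.

\medskip

The two tools are borrowed from other subjects. Functors like $\tau$ are
standard for modules with a Verma flag, see e.g.\ \cite{F}; for the highest
weight theory of finite dimensional graded algebras see \cite{HN}, \cite{BT}.
The corresponding filtration also occurs, for a different purpose, in
\cite[Lemma~2]{BP}. The zigzag is modeled on the construction of derived
functors by deformations \cite{DHKS}. What we contribute is their use in
proving \eqref{main}.

\medskip

Section \ref{cat} contains the zigzag argument. Sections \ref{alg} and
\ref{def} set up the objects appearing in \eqref{main}. Their results are
known from \cite{Ar} and \cite{BP}, but we prove them, so that only textbook
algebra is assumed. The truncation and the proof of the theorem are in section
\ref{res}. Numbered references to \cite{BP} are to the arXiv version.

\section{Morphisms through a subcategory}\label{cat}

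\subsection{Generalities}
Let $\B$ be a full subcategory of $\A'$, let $\Phi:\B\to\A$ be a functor, and
let $X\in\A$, $Y\in\A'$. Put $H(Z)=\Hom_\A(X,\Phi Z)$ for $Z\in\B$. Consider
triples $(Z,u,v)$ with $Z\in\B$, $u\in H(Z)$ and $v:Z\to Y$. A morphism
$(Z,u,v)\to(Z',u',v')$ is an arrow $f:Z\to Z'$ such that $H(f)u=u'$ and
$v'f=v$. Following \cite{BP}, we write $\Hom_{\A_\B\A'}(X,Y)$ for the set of
connected components of this category. When everything is linear over a field,
this set is a vector space, with addition given by direct sums of triples.

\subsection{Normal form of a triple}

\begin{Prop}\label{zigzag}
Let $T:\A'\to\B$ be a functor and $\eps_Y:TY\to Y$ a natural transformation.
Suppose that

\textup{i)} $T(\eps_Y)=\eps_{TY}$ for all $Y\in\A'$;

\textup{ii)} $H(\eps_Z):H(TZ)\to H(Z)$ is bijective for all $Z\in\B$.

\noindent Then the map
$$\alpha:H(TY)\longrightarrow\Hom_{\A_\B\A'}(X,Y),\qquad
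w\mapsto(TY,w,\eps_Y),$$
is bijective.
\end{Prop}

\begin{proof}
Given $(Z,u,v)$, put $\tilde u=H(\eps_Z)^{-1}u$ and
$\beta(Z,u,v)=H(Tv)\tilde u\in H(TY)$. For a morphism
$f:(Z,u,v)\to(Z',u',v')$, naturality of $\eps$ gives
$H(Tf)\tilde u=\tilde u'$. So $\beta$ is constant on connected components. The
morphisms
$$(Z,u,v)\xleftarrow{\ \eps_Z\ }(TZ,\tilde u,v\eps_Z)
\xrightarrow{\ Tv\ }(TY,\beta(Z,u,v),\eps_Y)$$
show that $\alpha\beta=\mathrm{id}$. By (i),
$\beta\alpha=H(T\eps_Y)H(\eps_{TY})^{-1}=\mathrm{id}$.
\end{proof}

The map $\alpha$ is natural in $X$ and $Y$. If the categories and functors are
linear, then $\beta$ is linear, and hence so is $\alpha$.

\section{The algebra $\Ad$ and its modules}\label{alg}

\subsection{The set-up}
Let $A$ be a finite dimensional $\mathbb Z$-graded algebra over a field $\kk$,
with graded subalgebras $N$, $B$, $K$. We impose the hypotheses of
\cite[3.1]{BP}:

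(1) $N$ lives in degrees $\ge0$, $B$ lives in degrees $\le 0$, and
$K=N\cap B=N_0$.

(2) $K$ is semisimple, and multiplication $N\ot_KB\to A$ is bijective.

(3) For $N^\vee=\uHom_{K^{op}}(N,K)$, the module $S=N^\vee\ot_NA$ is injective
as a right $N$-module.

Modules are graded and finite dimensional, and are left modules by default.
Morphisms preserve degrees, while $\uHom$ and $\uEnd$ denote the graded spaces
of homomorphisms of all degrees. We write $M^*$ for the $\kk$-dual of $M$, and
$M\sh r$ for $M$ with its degrees raised by $r$. Every projective $N$-module is
a direct sum of modules $Ne\sh r$, where $e\in K$ is a nonzero idempotent.
Dually, every injective right $N$-module is a direct sum of modules
$eN^*\sh r$.

\subsection{Structure of $\Ad$}
Put $\Ad=\uEnd_{A^{op}}(S)$ and $\Nd=\uEnd_{N^{op}}(N^\vee)$. Then $S$ is an
$\Ad$-$A$-bimodule, and $\Nd$ maps to $\Ad$ by $f\mapsto f\ot1$.

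\begin{Rem}
This is Arkhipov's form of the definition. In \cite{BP} the same algebra is
introduced as a cotensor product $S\,\square_{N^\vee}\Nd$; compare
\cite[Proposition~4]{BP}. To match the two, recall that right
$N^\vee$-comodules are right $N$-modules. The cotensor product is then the
subspace of $N$-linear maps in $S\ot_K\Nd=\uHom_{K^{op}}(N^\vee,S)$, and these
maps correspond to $A$-linear endomorphisms of $S$. The product of $f$ and $g$
there is $g$ followed by the $A$-linear extension of $f$, which corresponds to
composition of endomorphisms.
\end{Rem}

Since $K$ is semisimple, $K\cong K^*$ as right $K$-modules. Therefore
$N^\vee\cong\uHom_{K^{op}}(N,K^*)=N^*$ as right $N$-modules, and
$\Nd\cong\uEnd_{N^{op}}(N^*)=N$. We fix these identifications, and write $N$ in
place of $\Nd$ from now on. Let $j:N^*\to S$ be the $N$-bimodule map
$\xi\mapsto\xi\ot1$.

\begin{Lem}\label{structure}
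As a right $N$-module, $\Ad$ is a direct sum of modules $eN\sh r$ with
$r\le0$. The map $\Ad\ot_NN^*\to S$, $a\ot\xi\mapsto aj(\xi)$, is bijective.
\end{Lem}

\begin{proof}
By (3), $S$ is a direct sum of right $N$-modules $eN^*\sh r$. Here $r\le0$,
because $eN^*$ is nonzero in degree $0$ and $S\cong N^*\ot_KB$ lives in degrees
$\le0$. Composition with $j$ identifies $\Ad$ with $\uHom_{N^{op}}(N^*,S)$.
Both claims now follow summand by summand, as $\uHom_{N^{op}}(N^*,eN^*)=eN$ and
$eN\ot_NN^*=eN^*$.
\end{proof}

\subsection{$N$-projective and $N$-injective modules}\label{derived}
Let $D(A)$, $D(\Ad)$ be the bounded derived categories of modules. Let
$\Dg(A)\subset D(A)$ be the strictly full triangulated subcategory generated by
the $N$-projective $A$-modules. Let $\Dg(\Ad)\subset D(\Ad)$ be the one
generated by the $N$-injective $\Ad$-modules.

Denote by $\cP$ the class of bounded above complexes of $N$-projective
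$A$-modules. By (2), projective $A$-modules are $N$-projective, so every object
of $D^-(A)$ is represented by a complex in $\cP$. A quasi-isomorphism between
complexes in $\cP$ is a homotopy equivalence over $N$. Applying this to a
projective resolution of $P\in\cP$, we get the following rule.

\smallskip
$(*)$ \emph{Let $E$ be an additive functor from $A$-modules to modules over
some algebra. If the vector space $E(M)$ is an additive functor of the
underlying $N$-module of $M$, then $LE(P)=E(P)$ for every $P\in\cP$.}
\smallskip

By Lemma \ref{structure}, injective $\Ad$-modules are $N$-injective. So the
dual rule holds for right derived functors and bounded below complexes of
$N$-injective $\Ad$-modules.

Consider the adjoint functors $F=S\ot_A-$ and $G=\uHom_{\Ad}(S,-)$. By the
definition of $S$ and by Lemma \ref{structure}, the map $j$ induces
isomorphisms of $N$-modules
\begin{equation}\label{nak}
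FM\cong N^*\ot_NM,\qquad GJ\cong\uHom_N(N^*,J).
\end{equation}
Thus $(*)$ applies to $\Phi=LF$, and its dual applies to $RG$.

\begin{Prop}\label{equiv}
The functor $F$ is an equivalence from $N$-projective $A$-modules to
$N$-injective $\Ad$-modules, and $\Phi$ is an equivalence
$\Dg(A)\to\Dg(\Ad)$.
\end{Prop}

\begin{proof}
Under \eqref{nak}, the unit and counit of $(F,G)$ become
$x\mapsto(\xi\mapsto\xi\ot x)$ and $\xi\ot g\mapsto g(\xi)$. These are the unit
and counit of the Nakayama functors $N^*\ot_N-$ and $\uHom_N(N^*,-)$. The
latter interchange $N$ and $N^*$, and are inverse equivalences between
projective and injective $N$-modules. This gives the first claim. By $(*)$ and
its dual, $\Phi$ and $RG$ agree with $F$ and $G$ on the generators of $\Dg(A)$
and $\Dg(\Ad)$. So they restrict to adjoint triangulated functors between these
categories. Their unit and counit are invertible on generators, hence
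everywhere.
\end{proof}

\section{Definition of $\Ext^{\infty/2}$ by resolutions}\label{def}

\subsection{Resolutions}
A complex is \emph{concave} if, for each $m$, only finitely many of its terms
have a nonzero component of degree $\le m$. It is \emph{non-strictly convex} if
all its terms live in degrees $\le t$ for a single integer $t$. An $\Ad$-module
$L$ is \emph{weakly projective} (relative to $N$) if $\Ext^i_{\Ad}(L,J)=0$ for
all $i>0$ and all $N$-injective $\Ad$-modules $J$.

\begin{Lem}\label{exist}
Every $Y\in D(A)$ is represented by a concave complex $P\in\cP$. Every
$X\in D(\Ad)$ is represented by a non-strictly convex bounded above complex $Q$
of weakly projective modules.
\end{Lem}

\begin{proof}
We use the construction of \cite[Lemma~1]{BP}. The canonical truncation of a
projective resolution is a finite complex in which only the leftmost term may
fail to be projective. So it suffices to resolve a single module.

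Let $M$ be an $A$-module living in degrees $\ge r$. The module
$A\ot_BM\cong N\ot_KM$ is $N$-projective and lives in degrees $\ge r$. Since
$N_0=K$, the kernel of its surjection onto $M$ lives in degrees $\ge r+1$.
Iteration gives $P$.

Let $L$ be an $\Ad$-module living in degrees $\le t$. By Lemma \ref{structure},
the module $\Ad\ot_NL$, which surjects onto $L$, also lives in degrees $\le t$.
It is weakly projective, since the same lemma gives
$\Ext^i_{\Ad}(\Ad\ot_NL,J)=\Ext^i_N(L,J)$. Iteration gives $Q$.
\end{proof}

\begin{Lem}\label{hom}
Let $X\in D(\Ad)$ be represented by a bounded above complex $Q$ of weakly
projective modules, and let $J$ be a finite complex of $N$-injective
$\Ad$-modules. Then the natural map
$H^i\Hom^\bu_{\Ad}(Q,J)\to\Hom_{D(\Ad)}(X,J[i])$ is bijective.
\end{Lem}

\begin{proof}
Let $C$ be the cone of a projective resolution of $Q$. We have to show that
$\Hom^\bu(C,J)$ is acyclic, and may assume that $J$ is a single module. The
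complex $C$ is exact and bounded above, with weakly projective terms. By
descending induction its modules of cocycles are weakly projective too. Hence
$\Hom(-,J)$ preserves its exactness.
\end{proof}

\subsection{Semi-infinite Ext's}

\begin{Def}\label{defext}
(\cite[Definition~1]{BP})\footnote{There the terms of $P$ are called
$N$-injective. The existence lemma and the proof of the theorem in \cite{BP}
show that this is a misprint for $N$-projective.}
For $X\in D(\Ad)$ and $Y\in D(A)$, choose any $Q$ and $P$ with the properties
stated in Lemma \ref{exist}, and put
$$\Ext^{\infty/2+i}(X,Y)=H^i\Hom^\bu_{\Ad}(Q,FP).$$
\end{Def}

We do not assume that the result is independent of the choices. This will come
out of the theorem.

\section{Main result}\label{res}

We identify $\Dg(A)$ with $\Dg(\Ad)$ by Proposition \ref{equiv}, and call this
category $\Dg$. Thus we are in the situation of section \ref{cat}, with
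$\A=D(\Ad)$, $\A'=D(A)$, $\B=\Dg(A)$ and $\Phi=S\ot^L_A-$.

\begin{Thm}\label{thm}
Assume \textup{(1)--(3)}. For all $X\in D(\Ad)$, $Y\in D(A)$, $i\in\mathbb Z$,
and all resolutions allowed in Definition \ref{defext}, there is a natural
isomorphism
$$\Hom_{D(\Ad)_{\Dg}D(A)}(X,Y[i])\cong\Ext^{\infty/2+i}(X,Y).$$
\end{Thm}

Fix $X$ and its resolution $Q$. Let $Q$ live in degrees $\le t$ and $N$ in
degrees $\le d$, and fix an integer $m\ge t+d$. For an $A$-module $M$ put
$$\tau M=N\cdot M_{\le m},\qquad\text{where }
M_{\le m}=\bigoplus_{r\le m}M_r.$$
All that we need to know about $\tau$ is contained in the next lemma.

\begin{Lem}\label{trunc}
\textup{a)} $\tau M$ is an $A$-submodule of $M$, and $\tau\tau M=\tau M$.

\textup{b)} If $P\in\cP$, then $\tau P\in\cP$, and the inclusion
$\tau P\subset P$ induces an isomorphism of complexes
$\Hom^\bu_{\Ad}(Q,F\tau P)\to\Hom^\bu_{\Ad}(Q,FP)$.
\end{Lem}

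\begin{proof}
a) We have $A\cdot M_{\le m}=NB\cdot M_{\le m}=N\cdot M_{\le m}$, because $B$
does not raise degrees. Also $(\tau M)_{\le m}=M_{\le m}$.

b) Write a term $M$ of $P$ as a direct sum of $N$-modules $Ne\sh r$. Then
$\tau M$ is the sum of those with $r\le m$, so it is $N$-projective. The sum
$M'$ of the others lives in degrees $>m$. By \eqref{nak},
$FM=F\tau M\oplus(N^*\ot_NM')$, and the second summand lives in degrees
$>m-d\ge t$. So every morphism from a term of $Q$ to $FM$ lands in $F\tau M$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $T=L\tau$, and let $\eps:T\to\mathrm{Id}$ be induced by the inclusions
$\tau M\subset M$. Since $\tau M$ is defined in terms of the action of $N$,
rule $(*)$ shows that $TP=\tau P$ for all $P\in\cP$, and that $\eps_P$ is the
inclusion. If $P$ is concave, then $\tau P$ is a \emph{finite} complex of
$N$-projective modules. So by Lemma \ref{exist}, $T$ maps $D(A)$ to $\Dg$.

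Put $H(Z)=\Hom_{D(\Ad)}(X,\Phi Z)$. For a concave $P\in\cP$ representing $Y$,
the complex $F\tau P$ is finite with $N$-injective terms. Lemmas \ref{trunc}(b)
and \ref{hom} therefore give
\begin{equation}\label{key}
H^i\Hom^\bu_{\Ad}(Q,FP)=H^i\Hom^\bu_{\Ad}(Q,F\tau P)=H(TY[i]).
\end{equation}

It remains to check the hypotheses of Proposition \ref{zigzag}, which then
identifies $H(TY[i])$ with $\Hom_{D(\Ad)_{\Dg}D(A)}(X,Y[i])$. Condition (i)
holds because, for $P\in\cP$, both $T(\eps_P)$ and $\eps_{TP}$ are the identity
map of $\tau\tau P=\tau P$. By the five lemma, it suffices to check (ii) for
$Z=M[i]$, where $M$ is an $N$-projective module. By Lemma \ref{hom},
$H(\eps_Z)$ is then the map
$$H^i\Hom^\bu_{\Ad}(Q,F\tau M)\longrightarrow H^i\Hom^\bu_{\Ad}(Q,FM),$$
and this is bijective by Lemma \ref{trunc}(b).

The resulting isomorphism sends a cocycle $f:Q\to FP[i]$ to the triple formed
by $\tau P[i]$, by $f$, and by the inclusion of $\tau P[i]$ in $P[i]$. It does
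not depend on $m$: increasing $m$ enlarges $\tau P$, and the inclusion is a
morphism of triples. Finally, one value of $m$ serves any two resolutions $Q$,
$Q'$. For such $m$, \eqref{key} commutes with chain maps of resolutions, and
$\alpha$ is natural in $X$ and $Y$. This proves naturality.
\end{proof}

\begin{Rem}
Along the way we obtained the formula
$$\Ext^{\infty/2+i}(X,Y)\cong\Hom_{D(\Ad)}(X,\,S\ot_A^LTY[i]),$$
in which one functor $T$, chosen in terms of $X$, works for all $Y$ and $i$.
This $T$ is not a right adjoint to the inclusion $\Dg\subset D(A)$, since
$\eps_Z$ need not be invertible for $Z\in\Dg$. It only becomes invertible after
applying $H$.
\end{Rem}

\begin{Rem}
The additional resolutions that we have avoided require some care. The proof of
\cite[Lemma~4]{BP} uses that, for $N$-projective $M$, the top degree of
$A\ot_NM$ does not exceed that of $M$. This can fail under (1)--(3). Let $A$ be
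the algebra of lower triangular $3\times3$ matrices, with $\deg e_{21}=-1$ and
$\deg e_{32}=2$. Let $K$ be the diagonal, $N=K+\kk e_{32}$ and
$B=K+\kk e_{21}$. Condition (3) holds, since $S$ is the sum of $N^*$ and shifted
copies of $e_{11}N^*$. The simple $A$-module $M$ of degree $0$ with
$e_{11}M=M$ is $N$-projective, but $A\ot_NM=Ae_{11}$ contains $e_{31}$, of
degree $1$. The statement of that lemma remains true, as one sees by bounding
the degrees of generators over $N$ instead.
\end{Rem}

\end{document}
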